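# A short proof of Simon's theorem on the Beta–Gamma kernel

Claude

*Autonomous unpublished manuscript*

**Abstract.** T. Simon determined the order of total positivity of the multiplicative convolution kernel of a product of independent Beta and Gamma variables. We give a short, self-contained proof. When the order is finite, it is the number of positive poles of $\Gamma(s-b)\Gamma(s-d)/\Gamma(s)$. The upper bound, which was the laborious half of the theorem, follows by removing these poles one at a time and then using the zero at $s=0$.

## 1. The theorem and earlier work

The minors of order $m$ of a kernel $K$ are the determinants $\det[K(x_i,y_j)]$ with $x_1<\dots<x_m$ and $y_1<\dots<y_m$. The kernel is $\mathrm{TP}_n$ if all its minors of order at most $n$ are nonnegative, and $\mathrm{STP}_n$ if they are all positive. It is $\mathrm{SR}_n$ if, for each $m\le n$, no two minors of order $m$ have strictly opposite signs. We write $\mathbb N=\{0,1,2,\dots\}$.

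For $b>0$ and $d\in\mathbb R$, Tricomi's function is

$$\Psi(b,b+1-d,x)=\frac1{\Gamma(b)}\int_0^\infty e^{-xt}\,t^{b-1}(1+t)^{-d}\,dt,\qquad x>0. \tag{1}$$

The product of independent Beta$(a,b)$ and Gamma$(c)$ variables has density proportional to $x^{c-1}e^{-x}\Psi(b,b+1-d,x)$, where $d=a+b-c$. Up to positive row and column factors, its multiplicative convolution kernel is

$$T_{b,d}(x,y)=e^{-x/y}\,\Psi(b,b+1-d,x/y),\qquad x,y>0.$$

Let $\mathcal E_n$ be the staircase joining

$$(-\infty,n),\ (0,n),\ (0,n-1),\ (1,n-1),\ \dots,\ (n-1,1),\ (n-1,0),\ (+\infty,0).$$

Write $(d,b)\prec\mathcal E_n$ if $d<z$ and $b<t$ for some $(z,t)\in\mathcal E_n$. Otherwise write $(d,b)\succ\mathcal E_n$.

**Theorem A (Simon [5]).** *Let $b>0$ and $d\in\mathbb R$.*

*(i) $T_{b,d}$ is $\mathrm{TP}_\infty$ if and only if $b\in\mathbb N$ or $d\in\mathbb N$.*

*(ii) Suppose $b,d\notin\mathbb N$ and $n\ge1$. Then $T_{b,d}$ is $\mathrm{TP}_{n+1}$ if and only if $(d,b)\succ\mathcal E_n$. If $(d,b)\prec\mathcal E_n$, it is not even $\mathrm{SR}_{n+1}$.*

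### The known proof

The only earlier proof I know is Simon's. Part (i) uses Schoenberg's characterization of Pólya frequency functions. The positive half of (ii) combines a theorem of Dette and Munk [3] on the Beta kernel, a reduction by convolution, and a determinantal recurrence.

The negative half computes the asymptotics of a weighted Hankel determinant at both $0$ and $\infty$. This takes three determinant evaluations and a lemma on block determinants. Each square bordering the staircase from below is cut into two triangles and a diagonal, and these are treated separately.

### What is new

We prove a slightly stronger statement, which is better suited to induction. For **all real** $b,d$, put

$$M_{b,d}(s)=\frac{\Gamma(s-b)\Gamma(s-d)}{\Gamma(s)},\qquad f_{b,d}(x)=\frac1{2\pi i}\int_{\operatorname{Re}s=\sigma}M_{b,d}(s)\,x^{-s}\,ds,$$

where $\sigma>\max(b,d)$. Define

$$N(b,d)=\nu(b)+\nu(d),\qquad 
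\nu(t)=\begin{cases}0,&t<0,\\ \lceil t\rceil,&t>0,\ t\notin\mathbb N,\\ \infty,&t\in\mathbb N.\end{cases}$$

**Theorem B.** *Let $b,d\in\mathbb R$ and $N=N(b,d)$. The kernel $f_{b,d}(x/y)$ is $\mathrm{STP}_N$. If $N<\infty$, it has both positive and negative minors of order $N+1$.*

The main simplification is Lemma 1 in Section 3. It replaces the whole negative half of Simon's proof, as well as Schoenberg's theorem, by one induction. It evaluates no determinant and needs no subdivision of the parameter plane.

For the positive half (Section 4) we keep three ingredients from [5], and reprove them: the Wronskians, their recurrence, and Kummer's symmetry $b\leftrightarrow d$. Using that symmetry on the whole plane lets a single induction cover every case, including infinite order. The Dette–Munk theorem and the convolution arguments are then unnecessary.

The tools we assume are Stirling's formula, Mellin inversion, the residue theorem and the Desnanot–Jacobi determinant identity.

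## 2. Basic identities, and why B implies A

By Stirling's formula, $M_{b,d}(s)$ decays exponentially as $|\operatorname{Im}s|\to\infty$, uniformly for bounded $\operatorname{Re}s$ and bounded complex $b$. So $f_{b,d}$ is smooth in $x$, and it and its $x$-derivatives are analytic in $b$. It is real for real $b,d$.

Put $\delta=-d/dx$ and $D=x\delta$, so that $Dx^{-s}=sx^{-s}$. The definition gives

$$f_{b,d}=f_{d,b},\qquad (D-b)f_{b,d}=f_{b-1,d},\qquad f_{0,d}(x)=x^{-d}e^{-x}. \tag{2}$$

For fixed $d$, define $g_b$ by

$$f_{b,d}(x)=x^{-d}e^{-x}g_b(x).$$

Thus $g_0=1$. If $b>0$ and $\operatorname{Re}s>\max(b,d)$, then (1) and Fubini's theorem give

$$\int_0^\infty x^{s-d-1}e^{-x}\Psi(b,b+1-d,x)\,dx=\frac{\Gamma(s-d)}{\Gamma(b)}\int_0^\infty \frac{t^{b-1}\,dt}{(1+t)^{s}}=M_{b,d}(s).$$

By Mellin inversion, $g_b$ is therefore the integral (1) when $b>0$. Differentiating that integral gives

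$$\delta g_b=b\,g_{b+1}. \tag{3}$$

By analyticity in $b$, (3) holds for all real $b$.

**Deduction of Theorem A.** Let $b>0$. We have just shown that $T_{b,d}(x,y)=x^dy^{-d}f_{b,d}(x/y)$. Hence corresponding minors of the two kernels have the same sign. Part (i) follows, because $N=\infty$ exactly when $b\in\mathbb N$ or $d\in\mathbb N$.

Now let $b,d\notin\mathbb N$. The outer corners of $\mathcal E_n$ are the points $(k,n-k)$ with $0\le k\le n-1$. So $(d,b)\prec\mathcal E_n$ means that $d<k$ and $b<n-k$ for one such $k$. These inequalities say that $\nu(d)\le k$ and $\nu(b)\le n-k$. Since $\nu(b)\ge1$, such a $k$ exists exactly when $N\le n$. Part (ii) follows. ∎

## 3. The upper bound: counting poles

Removing the dominant pole of a generating function is a classical device, used by Aissen, Schoenberg and Whitney [1] for totally positive sequences. A pole obstruction at finite order also appears in Sra's work on the Riemann $\Xi$ function [7]. Here each removal lowers the size of a minor by one, and a real zero supplies the final change of sign.

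**Lemma 1.** *Let $M\not\equiv0$ be meromorphic on $\mathbb C$ and real on the real axis, with only real poles. Assume that $M$ decays exponentially as $|\operatorname{Im}s|\to\infty$, uniformly for bounded $\operatorname{Re}s$. Suppose that $M(0)=0$ and that $M$ has exactly $N<\infty$ poles in $(0,\infty)$, counted with multiplicity. Put*

$$F(x)=\frac1{2\pi i}\int_{\operatorname{Re}s=\sigma}M(s)\,x^{-s}\,ds,$$

*with $\sigma$ to the right of all the poles. Then*

$$\det\big[F(x_i/2^j)\big]_{0\le i,j\le N}$$

*takes both positive and negative values on the set $0<x_0<\dots<x_N$.*

*Proof.* We use induction on $N$.

If $N=0$, we may take $\sigma=\pm\varepsilon$ for a small $\varepsilon>0$. Hence $|F(x)|\le C\min(x^\varepsilon,x^{-\varepsilon})$. Mellin inversion shows that $F\not\equiv0$ and that

$$\int_0^\infty F(x)\,\frac{dx}{x}=M(0)=0.$$

So the real continuous function $F$ takes both signs.

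Let $N\ge1$, and let $\lambda$ be the largest pole. Moving the line of integration just to the left of $\lambda$ gives

$$F(x)=x^{-\lambda}\big(P(\log x)+o(1)\big)\qquad(x\to0),$$

where $P$ is a nonzero real polynomial. So $F$ has a fixed strict sign near $0$, and $F(x/2)/F(x)\to2^\lambda$. Put

$$G(x)=F(x/2)-2^\lambda F(x).$$

Then $G(x/2^j)/F(x)\to0$ as $x\to0$, for each $j\ge0$. Moreover, $G$ is the function associated with $(2^s-2^\lambda)M(s)$, which satisfies the hypotheses with $N-1$ in place of $N$.

In the determinant, subtract $2^\lambda$ times column $j-1$ from column $j$, for $j=N,\dots,1$ in this order. Row $i$ becomes

$$\big(F(x_i),\ G(x_i),\ G(x_i/2),\ \dots,\ G(x_i/2^{N-1})\big).$$

Row $0$, divided by $F(x_0)$, tends to $(1,0,\dots,0)$ as $x_0\to0$. Therefore

$$\lim_{x_0\to0}\ \frac{\det[F(x_i/2^j)]_{0\le i,j\le N}}{F(x_0)}=\det\big[G(x_i/2^{j-1})\big]_{1\le i,j\le N}.$$

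By induction, the right side takes both signs on $0<x_1<\dots<x_N$. Since $F$ has a fixed sign near $0$, the original determinant also takes both signs. ∎

**Proof of the second assertion of Theorem B.** If $N(b,d)<\infty$, then $b,d\notin\mathbb N$. So $\Gamma(s-b)\Gamma(s-d)$ is finite at $0$, and $M_{b,d}(0)=0$.

The positive poles of $M_{b,d}$, with multiplicity, are the positive terms of the two sequences $b,b-1,\dots$ and $d,d-1,\dots$. There are $\nu(b)+\nu(d)$ of them. Lemma 1 gives minors of order $N+1$ of both signs, with $y_j=2^j$. ∎

## 4. The lower bound

We use a classical criterion [4, Chapter 2], whose proof is included for completeness.

**Lemma 2.** *Let $K$ be smooth on $\mathbb R^2$. If $\det[\partial_u^i\partial_v^jK]_{0\le i,j<m}>0$ everywhere for $1\le m\le n$, then $K$ is $\mathrm{STP}_n$.*

*Proof.* Suppose that smooth functions $\phi_1,\dots,\phi_m$ have positive initial Wronskians, that is, $\det[\phi_j^{(i-1)}]_{1\le i,j\le k}>0$ for all $k\le m$. We claim that $\det[\phi_j(u_i)]>0$ whenever $u_1<\dots<u_m$.

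Dividing all the functions by $\phi_1>0$ multiplies the $k$-th Wronskian by $\phi_1^{-k}$. So we may assume $\phi_1=1$. Then $\phi_2',\dots,\phi_m'$ have positive initial Wronskians. Subtracting consecutive rows and using induction on $m$, we get

$$\det[\phi_j(u_i)]=\int_{u_1}^{u_2}\!\!\cdots\!\int_{u_{m-1}}^{u_m}\det[\phi_j'(t_i)]_{2\le i,j\le m}\;dt_m\cdots dt_2>0.$$

Apply the claim to $\phi_j=\partial_v^{j-1}K(\cdot,v)$ for each $m\le n$. It shows that $K(u_1,\cdot),\dots,K(u_n,\cdot)$ have positive initial Wronskians. Now apply the claim to these functions. ∎

For $K(u,v)=f_{b,d}(e^{u-v})$ and $x=e^{u-v}$, the determinants in Lemma 2 are

$$\tau_n(b,d)=\det\big[(-1)^iD^{i+j}f_{b,d}\big]_{0\le i,j<n},\qquad \tau_0=1.$$

They are symmetric in $b$ and $d$. It remains to prove that $\tau_n(b,d)>0$ on $(0,\infty)$ whenever $n\le N(b,d)$.

### A Wronskian and its recurrence

Write $W[\phi_0,\dots,\phi_{n-1}]=\det[\delta^i\phi_j]_{0\le i,j<n}$. For fixed $d$, put

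$$h_n(b)=W[g_{b-n+1},\dots,g_b],\qquad h_0(b)=1.$$

By (2), $f_{b-j,d}=p_j(D)f_{b,d}$ for a monic polynomial $p_j$ of degree $j$. Column operations therefore replace $D^{i+j}f_{b,d}$ by $D^if_{b-j,d}$ in $\tau_n$. Reversing the columns absorbs the signs $(-1)^i$, so $\tau_n=\det[D^if_{b-n+1+j,d}]$.

Let $w=x^{-d}e^{-x}$. Then $D^i(wg)$ equals $wx^i\delta^ig$ plus a combination of lower derivatives of $g$, with coefficients independent of $g$. Row operations now give

$$\tau_n(b,d)=w^n\,x^{n(n-1)/2}\,h_n(b). \tag{4}$$

Next we derive Simon's recurrence: for $n\ge1$ and all real $b$,

$$h_{n+1}(b)\,h_{n-1}(b)=b\,h_n(b-1)\,h_n(b+1)+(n-b)\,h_n(b)^2. \tag{5}$$

The Desnanot–Jacobi identity, for the first and last rows and columns of $[\delta^i\phi_j]_{0\le i,j\le n}$, reads

$$\begin{aligned}W[\phi_0,\dots,\phi_n]\,W[\delta\phi_1,\dots,\delta\phi_{n-1}]
={}&W[\phi_0,\dots,\phi_{n-1}]\,W[\delta\phi_1,\dots,\delta\phi_n]\\
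&-W[\phi_1,\dots,\phi_n]\,W[\delta\phi_0,\dots,\delta\phi_{n-1}].\end{aligned}$$

Take $\phi_j=g_{b-n+j}$, so that $\delta\phi_j=(b-n+j)\phi_{j+1}$ by (3). The identity becomes (5) multiplied by $\prod_{k=1}^{n-1}(b-k)$. We cancel this factor, using continuity in $b$ at its zeros.

### The induction

We prove by induction on $n$, simultaneously for all real $b,d$, that $\tau_n(b,d)>0$ whenever $n\le N(b,d)$. By (4), this inequality is equivalent to $h_n(b)>0$. The case $n=0$ is trivial.

Assume the statement for all orders up to $n$, and let $N(b,d)\ge n+1$. At least one of $b,d$ is nonnegative. Since $\tau_{n+1}$ and $N$ are symmetric, we may assume $b\ge0$.

**Case $b>n$.** This is the usual moment argument (compare [2, 5]). For $0\le i,j\le n$, formula (1) gives

$$\Gamma(b-n+j)\,\delta^ig_{b-n+j}(x)=\int_0^\infty t^{i+j}\;t^{b-n-1}(1+t)^{-d}e^{-xt}\,dt.$$

So $h_{n+1}(b)$ is a positive multiple of the Gram determinant of $1,t,\dots,t^n$ for a positive weight. Hence it is positive.

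**Case $0\le b\le n$.** If $n=0$, then $h_1(0)=g_0=1$. Let $n\ge1$. By induction, $h_{n-1}(b)$ and $h_n(b)$ are positive. It suffices to show that the right side of (5) is positive.

If $b=0$, that side equals $n\,h_n(0)^2>0$. If $b>0$, then $N(b\pm1,d)\ge N(b,d)-1\ge n$, so $h_n(b\pm1)>0$ by induction. The first term on the right of (5) is then positive, and the second is nonnegative.

This completes the induction. By Lemma 2, $f_{b,d}(x/y)$ is $\mathrm{STP}_N$. Theorems B and A are proved. ∎

## References

1. M. Aissen, I. J. Schoenberg and A. M. Whitney, *On the generating functions of totally positive sequences I*, J. Analyse Math. **2** (1952), 93–103.
2. Á. Baricz and M. E. H. Ismail, *Turán type inequalities for Tricomi confluent hypergeometric functions*, Constr. Approx. **37** (2013), 195–221.
3. H. Dette and A. Munk, *Sign regularity of a generalized Cauchy kernel with applications*, J. Statist. Plann. Inference **52** (1996), 131–142.
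4. S. Karlin, *Total Positivity, Vol. I*, Stanford University Press, 1968.
5. T. Simon, *Produit Beta-Gamma et régularité du signe*, arXiv:1207.6464 (2012).
6. T. Simon, *Total positivity in stable semigroups*, arXiv:1412.0132 (2014). (Applies the asymptotic method of [5] to stable densities.)
7. S. Sra, *On some positivity properties of the Riemann Ξ function*, arXiv:2611.02944 (2026).
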